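\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Multipole decomposition of gravitational lensing beyond weak asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the caustic and the diffraction pattern of a compact gravitational lens whose shape may be far from spherical. Turyshev and Toth showed that each symmetric trace-free (STF) mass moment enters the gravitational phase shift through two numbers. For a weakly aspherical lens, these set the size and orientation of a hypocycloid caustic. We remove the assumption of weak asphericity. We construct dressed STF moments, which are explicit polynomials in the ordinary moments and do not depend on the direction or distance of the observer. In a suitable coordinate the exterior lens map is exactly linear in them. The central caustic is then exactly a sum of hypocycloids, one for each order, each fixed by the two transverse traceless components of a dressed moment. This holds for every nonnegative mass distribution of radius $R$ once the Einstein radius exceeds $2\sqrt2\,R$, and the constant is sharp. The dressing matters even for nearly round bodies: for a homogeneous ellipsoid it multiplies the hexadecapole by $-1/20$. We obtain the exact multiple-imaging cross section, bound the number of cusps from below, and recover all projected moments from the caustic up to a single twin. Finally, in an explicit band of spatial frequencies, we reduce the Fourier transform of the point spread function to two elementary terms, with an error bound that is independent of the wavelength.
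\end{abstract}

\maketitle

\section{Introduction}

A point mass focuses light onto a line. A real body spreads that line into a caustic surface, and this surface controls both the number of images and the point spread function (PSF) of the lens. To model such a lens, or to infer its structure, one needs the relation between the caustic and the multipole moments of the body.

Turyshev and Toth \cite{TT} studied this relation for a general static body. They found that each STF mass moment enters the gravitational phase shift only through its transverse traceless (TT) projection on the lens plane, which has two components. For a weakly aspherical lens they reduced the diffraction integral to an integral over the Einstein ring. In that approximation each order contributes a hypocycloid to the caustic \cite{TT-caustics}, which gives a way to constrain the mass distribution \cite{TT-recover}. Light propagation at first order in $G$ is known for all multipole orders \cite{Kopeikin,Zschocke}. The caustic, however, depends nonlinearly on the moments, and the ring approximation keeps only the linear part. Recent imaging studies of the solar gravitational lens (SGL) also identify the multipolar PSF as a needed input \cite{SGL2026}.

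The nonlinear problem has been approached in two ways. One is perturbative. The central caustics of close multiple lenses are known to low orders in the separations \cite{Dominik,Bozza,Wang}, and An \cite{An} described the caustics of weakly perturbed circular lenses, including their areas and invariances. The other uses the complex lens equation \cite{BK} and Witt's parametrization of the critical curves by the phase of the shear \cite{Witt}, in which a polynomial equation is solved for each phase. In this setting the transitions of the binary lens are known exactly \cite{SW,ES}, and Dan\v ek and Heyrovsk\'y \cite{DH} developed tools to map those of $n$ point masses. Lagrange inversion has also been used to expand image positions near folds and cusps \cite{Geode}. We know of no earlier multipole decomposition of the caustic that is exact in the asphericity, and of no sharp criterion for the close regime that covers all mass distributions.

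This paper provides both. We extend Witt's phase parameter to a conformal coordinate on the exterior of the lens. In this coordinate the description by two parameters per order becomes exact, provided that the moments are replaced by certain polynomials in them. The same construction, applied to a smeared copy of the lens, gives the Fourier transform of the PSF.

Section~\ref{sec:setup} recalls the diffraction integral and the ring approximation. Section~\ref{sec:exact} introduces the dressed moments, derives the exact caustic and finds its sharp range of validity. Section~\ref{sec:generic} treats images, cusps, the inverse problem and the PSF, and Section~\ref{sec:end} discusses the results and their limits. Appendix~\ref{app:kernel} proves the inequality behind the sharp constant. Appendix~\ref{app:design} constructs lenses with a prescribed caustic. Appendices~\ref{app:band} and~\ref{app:error} contain the estimates needed for the PSF.

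\section{Optical properties of a compact lens}
\label{sec:setup}

\subsection{Notations and lensing geometry}

We work in the model of Ref.~\cite{TT}: a static lens of mass $M$, treated to first order in $G$, in the thin-lens and paraxial approximations \cite{SEF}. The word ``exact'' always refers to this model. Let $r_g=2GM/c^2$, let $k$ be the wavenumber, and let $1/\tilde r=1/r+1/r_0$, where $r_0$ and $r$ are the distances from the lens to the source and to the image plane. We introduce
\begin{equation}
b_E=\sqrt{2r_g\tilde r},\qquad w=2kr_g,\qquad
\zeta=\frac{b_1+ib_2}{b_E},\qquad y=\frac{x_1+ix_2}{b_E},
\end{equation}
where $\mathbf b$ is the impact parameter and $\mathbf x$ is the position on the image plane. The origin is at the center of mass. For complex numbers we write $u\cdot v=\Re(\bar uv)$.

The mass of the body, projected on the $\zeta$-plane and divided by $M$, is a probability measure $\mu$ with bounded support. Up to a constant, the gravitational phase shift is $-w\psi$, where
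\begin{equation}
\psi(\zeta)=\int\ln|\zeta-\xi|\,d\mu(\xi)
=\ln|\zeta|-\Re\sum_{\ell\ge2}\frac{a_\ell}{\ell\,\zeta^\ell},\qquad
a_\ell=\int\xi^\ell\,d\mu(\xi).
\label{eq:psi}
\end{equation}
The series converges outside any centered disk that contains the mass, and $a_0=1$, $a_1=0$.

Let $\boldsymbol\epsilon=\mathbf e_1+i\mathbf e_2$, with $\mathbf e_1,\mathbf e_2$ an orthonormal basis of the lens plane. Since $\boldsymbol\epsilon$ is a null vector, the tensor $\epsilon_L=\epsilon_{i_1}\cdots\epsilon_{i_\ell}$ is STF. Hence
\begin{equation}
b_E^\ell\,a_\ell={\cal T}^{\langle L\rangle}\epsilon_L=2^{\ell-1}\big(t_\ell^++it_\ell^\times\big),
\label{eq:aT}
\end{equation}
where ${\cal T}^{\langle L\rangle}$ are the STF moments per unit mass and $t^+_\ell,t^\times_\ell$ are their TT components. Equations (\ref{eq:psi}) and (\ref{eq:aT}) are the two-parameter phase shift of Ref.~\cite{TT} in complex notation.

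\subsection{The EM field on the image plane}

Relative to the unlensed wave, the amplitude of the electromagnetic (EM) field is
\begin{equation}
F(y)=\frac{w}{2\pi i}\int d^2\zeta\,\chi(\zeta)\exp\Big[iw\Big(\tfrac12|\zeta-y|^2-\psi(\zeta)\Big)\Big],
\label{eq:F}
\end{equation}
where $\chi$ is a transmission function that removes blocked rays. The intensity $I=|F|^2$ is the PSF. Outside the mass, the stationary points of the phase obey the lens equation
\begin{equation}
y=\zeta-\overline{\alpha(\zeta)},\qquad \alpha(\zeta)=\int\frac{d\mu(\xi)}{\zeta-\xi}.
\label{eq:lens}
\end{equation}
The Jacobian of this map is $1-|\gamma|^2$, where the complex shear is
\begin{equation}
\gamma(\zeta)=-\alpha'(\zeta)=\int\frac{d\mu(\xi)}{(\zeta-\xi)^2}=\frac{P(\zeta)}{\zeta^2},\qquad
P(\zeta)=1+\sum_{\ell\ge2}\frac{(\ell+1)a_\ell}{\zeta^\ell}.
\label{eq:gamma}
\end{equation}
The critical curves are the curves $|\gamma|=1$, and the caustics are their images under (\ref{eq:lens}).

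\subsection{The ring approximation}

In Ref.~\cite{TT} the radial integral in (\ref{eq:F}) is evaluated at the Einstein ring of the monopole, $|\zeta|=1$. This gives $I\simeq\pi w|B|^2$, with
\begin{equation}
B(y)=\frac1{2\pi}\int_0^{2\pi}d\theta\,\exp\Big[iw\Big(\Re\sum_{\ell\ge2}\frac{a_\ell}{\ell}e^{-i\ell\theta}-y\cdot e^{i\theta}\Big)\Big].
\label{eq:B}
\end{equation}
For any sequence $u=(u_\ell)_{\ell\ge2}$, define
\begin{align}
p[u](\theta)&=\Im\sum_{\ell\ge2}u_\ell e^{-i\ell\theta},\label{eq:p}\\
H[u](\theta)&=e^{i\theta}\big(ip[u]-p[u]'\big)
=\frac12\sum_{\ell\ge2}\Big((\ell+1)u_\ell e^{-i(\ell-1)\theta}+(\ell-1)\bar u_\ell e^{i(\ell+1)\theta}\Big).
\label{eq:H}
\end{align}
The phase of (\ref{eq:B}) is stationary when $\Im(ye^{-i\theta})=p[a](\theta)$. For each $\theta$ this is a straight line in the image plane. The caustic of (\ref{eq:B}) is the envelope of these lines, which is the curve $H[a]$.

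The $\ell$-th term of (\ref{eq:H}) is a hypocycloid of radius $\ell|u_\ell|$, rotated by the angle $(\arg u_\ell)/\ell$. It passes through a cusp $2\ell$ times and is traced twice when $\ell$ is odd. These are the curves found in Ref.~\cite{TT-caustics}. In geometry, an envelope of this kind is called a hedgehog, and $p$ is its support function \cite{LLR}.

\section{Lensing by bodies of arbitrary asphericity}
\label{sec:exact}

\subsection{The complex shear as a coordinate}

We call a lens \emph{regular} if there is a compact convex set $E$, containing the support of $\mu$ in its interior, such that $\gamma$ has no finite zero outside the interior of $E$ and
\begin{equation}
s_0\equiv\max_{\partial E}|\gamma|^{-1/2}<1.
\label{eq:regular}
\end{equation}
We show in Sec.~\ref{sec:range} that every body is regular when seen from far enough away.

The complement of $E$ on the Riemann sphere is simply connected, and the only zero of $\gamma$ there is the double zero at infinity. Thus $\sigma=\gamma^{1/2}$ has a single-valued branch with $\sigma\sim1/\zeta$. It has one simple zero, and $|\sigma|\ge1/s_0$ on $\partial E$. By Rouch\'e's theorem, $\sigma$ takes each value of modulus less than $1/s_0$ exactly once outside $E$. Therefore
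\begin{equation}
s=\gamma^{-1/2}=\zeta\,P(\zeta)^{-1/2}
\label{eq:s}
\end{equation}
maps the region $\{\zeta\notin E:|\gamma|<s_0^{-2}\}$ conformally onto $|s|>s_0$. In particular, there is exactly one critical curve outside $E$. It is the analytic Jordan curve $|s|=1$, and we call its image the central caustic. On this curve, $\arg s$ is Witt's parameter \cite{Witt}.

Since $s=\zeta+{\cal O}(1/\zeta)$, the inverse map has a Laurent series without a constant term. We write it as
\begin{equation}
\zeta(s)=s+\frac12\sum_{\ell\ge2}(\ell+1)A_\ell\,s^{1-\ell},\qquad |s|>s_0,
\label{eq:zeta}
\end{equation}
and call the coefficients $A_\ell$ the \emph{dressed moments}. To compute them, we integrate by parts on a large contour:
\begin{equation}
\frac{\ell+1}2A_\ell=\frac1{2\pi i}\oint\zeta\,s^{\ell-2}ds=-\frac1{\ell-1}\,\frac1{2\pi i}\oint s^{\ell-1}d\zeta .
\end{equation}
In the other direction, (\ref{eq:gamma}) gives
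\begin{equation}
(\ell+1)a_\ell=\frac1{2\pi i}\oint\zeta^{\ell+1}s^{-2}d\zeta=\frac2{\ell+2}\,\frac1{2\pi i}\oint\zeta^{\ell+2}s^{-3}ds .
\end{equation}
Writing $[x^n]$ for the coefficient of $x^n$, we obtain the pair of Lagrange inversion formulas
\begin{align}
A_\ell&=-\frac2{\ell^2-1}\,[x^\ell]\Big(1+\sum_{j\ge2}(j+1)a_jx^j\Big)^{-(\ell-1)/2},
\label{eq:A}\\
a_\ell&=\frac2{(\ell+1)(\ell+2)}\,[x^\ell]\Big(1+\frac12\sum_{j\ge2}(j+1)A_jx^j\Big)^{\ell+2}.
\label{eq:a}
\end{align}

Thus $A_\ell$ is equal to $a_\ell$ plus a polynomial in the lower moments, in which the orders of the factors in each monomial add up to $\ell$. By (\ref{eq:aT}), such a monomial is $b_E^{-\ell}$ times the contraction of $\epsilon_L$ with a product of STF moments. Only the STF part of the product contributes. Consequently,
\begin{equation}
b_E^\ell A_\ell=\widetilde{\cal T}^{\langle L\rangle}\epsilon_L ,
\label{eq:Tdressed}
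\end{equation}
where $\widetilde{\cal T}^{\langle L\rangle}$ is obtained from (\ref{eq:A}) by replacing products of numbers with STF products of tensors. These tensors belong to the body alone. They do not depend on the direction of view or on the distances. The independence of distance is a form of the scaling property of Jacobian contours noted in Ref.~\cite{DH}.

\subsection{Exact lens map and caustic}

The deflection is now found by a single integration. From $\alpha'=-\gamma$ and (\ref{eq:s}), we have
\begin{equation}
\frac{d\alpha}{ds}=-\frac{\zeta'(s)}{s^2},\qquad
\zeta'(s)=1-\frac12\sum_{\ell\ge2}(\ell^2-1)A_\ell s^{-\ell}.
\label{eq:zprime}
\end{equation}
As $\alpha$ vanishes at infinity, it follows that $\alpha=1/s-\frac12\sum_\ell(\ell-1)A_\ell s^{-\ell-1}$. The lens equation (\ref{eq:lens}) becomes
\begin{equation}
y=s-\frac1{\bar s}+\frac12\sum_{\ell\ge2}\Big((\ell+1)A_\ell\,s^{1-\ell}+(\ell-1)\bar A_\ell\,\bar s^{-\ell-1}\Big),\qquad |s|>s_0 .
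\label{eq:map}
\end{equation}
This is the lens map of a point mass plus one term for each dressed moment, with no cross terms. The magnification is $1/(1-|s|^{-4})$ for every lens.

On the critical curve $s=e^{i\theta}$, the first two terms of (\ref{eq:map}) cancel and the rest is (\ref{eq:H}). This proves our main result.

\medskip
\noindent\emph{The central caustic of a regular lens is exactly}
\begin{equation}
y(\theta)=H[A](\theta)=\frac12\sum_{\ell\ge2}\Big((\ell+1)A_\ell e^{-i(\ell-1)\theta}+(\ell-1)\bar A_\ell e^{i(\ell+1)\theta}\Big).
\label{eq:caustic}
\end{equation}
\emph{It is a sum of hypocycloids. The size and orientation of the $\ell$-th one are set by the two TT components of $\widetilde{\cal T}^{\langle L\rangle}$.}
\medskip

The series converges geometrically. The area theorem \cite{Duren} states that a function $s+\sum_{n\ge1}c_ns^{-n}$ that is univalent in $|s|>s_0$ obeys $\sum_n n|c_n|^2s_0^{-2n-2}\le1$. For (\ref{eq:zeta}) this reads $\sum_\ell(\ell-1)(\ell+1)^2|A_\ell|^2s_0^{-2\ell}\le4$. By the Cauchy--Schwarz inequality, the error made by stopping (\ref{eq:caustic}) at order $N$ is at most
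\begin{equation}
\sum_{\ell>N}\ell|A_\ell|\le2\Big(\sum_{\ell>N}\frac{s_0^{2\ell}}{\ell-1}\Big)^{1/2}\le\frac{2s_0^{N+1}}{\sqrt{N(1-s_0^2)}}.
\label{eq:tail}
\end{equation}

The linearity survives in a uniform environment. An external convergence $\kappa_e$ and shear $\gamma_e$ add $-\kappa_e\zeta+\bar\gamma_e\bar\zeta$ to (\ref{eq:lens}), and this is also affine in the $A_\ell$ at fixed $s$. If $|1-\kappa_e|+|\gamma_e|<s_0^{-2}$, the critical curves outside $E$ are given by $|\gamma_e+s^{-2}|=|1-\kappa_e|$, an equation that does not involve the moments.

\subsection{Dressed moments at the lowest orders}

\subsubsection{Quadrupole and octupole moments}

Equation (\ref{eq:A}) gives $A_2=a_2$ and $A_3=a_3$. The astroid and deltoid components of the ring approximation therefore receive no correction at any order in the asphericity.

\subsubsection{Hexadecapole and higher moments}

The next three orders are
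\begin{equation}
A_4=a_4-\tfrac94a_2^2,\qquad A_5=a_5-6a_2a_3,\qquad
A_6=a_6-\tfrac{15}2a_2a_4-4a_3^2+\tfrac{81}8a_2^3 .
\label{eq:low}
\end{equation}
For example, $\widetilde{\cal T}^{\langle abcd\rangle}={\cal T}^{\langle abcd\rangle}-\frac94{\cal T}^{\langle ab}{\cal T}^{cd\rangle}$.

For an axisymmetric body with zonal harmonics $J_\ell$ and radius $R$, whose axis has inclination $\beta_s$ to the line of sight and position angle $\phi_s$, one has $a_\ell=-J_\ell(R\sin\beta_s\,e^{i\phi_s}/b_E)^\ell$. The dressed moments obey the same law with
\begin{equation}
\tilde J_4=J_4+\tfrac94J_2^2,\qquad \tilde J_5=J_5+6J_2J_3,\qquad
\tilde J_6=J_6+\tfrac{15}2J_2J_4+4J_3^2+\tfrac{81}8J_2^3 .
\end{equation}
For the Sun the change is negligible. For Jupiter, $J_2=14696.6\times10^{-6}$ and $J_4=-586.6\times10^{-6}$ \cite{Iess} give $\tilde J_4=-100.6\times10^{-6}$. The ring approximation overstates this component of the caustic almost sixfold.

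\subsubsection{Homogeneous ellipsoid}

A homogeneous ellipsoid is a linear image of the unit ball. Its moments are therefore $a_\ell=\langle(\sum_jv_ju_j)^\ell\rangle$ for some complex vector $\mathbf v$, with $\mathbf u$ uniform in the ball. Writing $v^2=\sum_jv_j^2$, we find $a_2=v^2/5$ and $a_4=3(v^2)^2/35=\frac{15}7a_2^2$, so that
\begin{equation}
A_4=-\tfrac3{28}a_2^2=-\tfrac1{20}a_4 .
\end{equation}
The eight-cusped component of the true caustic is twenty times smaller than the one predicted by (\ref{eq:B}) and has the opposite sign. This is so for all axis ratios and directions of view, however close the body is to a sphere.

\subsubsection{Equal-mass binary}

For two equal masses at $\pm\varrho$, the equation $\gamma=s^{-2}$ reads $(\zeta^2-\varrho^2)^2=s^2(\zeta^2+\varrho^2)$. Its solution is
\begin{equation}
\zeta(s)^2=\varrho^2+\tfrac12s^2+\tfrac12s\sqrt{s^2+8\varrho^2}.
\label{eq:binary}
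\end{equation}
Expanding in $1/s$ gives $A_2=\varrho^2$, $A_4=-\frac54\varrho^4$ and $A_6=\frac{29}8\varrho^6$. These values agree with (\ref{eq:low}) for the moments $a_{2n}=\varrho^{2n}$ of the binary.

\subsection{Range of validity}
\label{sec:range}

Let $\Delta$ be a closed disk with center $\zeta_0$ and radius $d$ that contains the support of $\mu$ in its interior. We define
\begin{equation}
K(\zeta_1,\zeta_2)=\int\frac{(\zeta_1-\zeta_0)(\zeta_2-\zeta_0)}{(\zeta_1-\xi)(\zeta_2-\xi)}\,d\mu(\xi),\qquad
m=\inf_{|\zeta_1-\zeta_0|,\,|\zeta_2-\zeta_0|\ge d}|K(\zeta_1,\zeta_2)| .
\label{eq:K}
\end{equation}
Since $\gamma=K(\zeta,\zeta)/(\zeta-\zeta_0)^2$, the lens is regular, with $E=\Delta$ and $s_0\le d/\sqrt m$, whenever
\begin{equation}
m>d^2 .
\label{eq:md}
\end{equation}

If the moments are known, we take $\zeta_0=0$. Then $K=\sum_\ell a_\ell\sum_{j=0}^\ell\zeta_1^{-j}\zeta_2^{j-\ell}$, so that
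\begin{equation}
|K-1|\le\delta\equiv\sum_{\ell\ge2}(\ell+1)|a_\ell|d^{-\ell},
\label{eq:delta}
\end{equation}
and $\delta<1-d^2$ is sufficient. This covers nearly round bodies even when their limb is close to the Einstein ring.

If nothing is known about the body except that its projection lies in a disk of radius $\varrho=R/b_E$, we take the concentric disk of radius $d=\sqrt3\,\varrho$. Appendix~\ref{app:kernel} shows that $m\ge3/8$ for this choice. Hence $s_0\le2\sqrt2\,\varrho$.

This bound cannot be improved. The function (\ref{eq:binary}) has branch points at $s=\pm2\sqrt2\,i\varrho$. The binary is therefore not regular for $2\sqrt2\,\varrho\ge1$, and its dressed moments are unbounded for $2\sqrt2\,\varrho>1$. Together with the equality case treated in Appendix~\ref{app:kernel}, this gives our second result.

\medskip
\noindent\emph{Every nonnegative mass distribution contained in a ball of radius $R$ is a regular lens, in every direction, when}
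\begin{equation}
b_E>2\sqrt2\,R,\qquad\text{that is,}\qquad \tilde r>4R^2/r_g .
\label{eq:threshold}
\end{equation}
\emph{The constant is sharp. At equality, the only projected distribution that is not regular consists of two equal point masses at the ends of a diameter.}
\medskip

The corresponding separation, $b_E/\sqrt2$, is the close-to-intermediate transition of the equal-mass binary found by Schneider and Weiss \cite{SW}. Our result shows that no other lens of the same size, whether continuous or made of any number of point masses, leaves the close regime sooner.

\section{Lensing with a generic compact lens}
\label{sec:generic}

\subsection{Images, cross section and cusps}

Let the lens be regular and write $p=p[A]$. For a point $y$ off the central caustic, let $N_+(y)$ be the number of positive-parity images outside $E$. These are the solutions of (\ref{eq:map}) with $|s|>1$. The lens map preserves orientation there and approaches the identity at infinity. Thus $N_+=1-W$, where $W$ is the winding number of the caustic about $y$.

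The winding number of a hedgehog has a known expression \cite{MM}, which is short to derive. Set $f(\theta)=p(\theta)-\Im(ye^{-i\theta})$. Then $H[A]-y=e^{i\theta}(if-f')$, so all zeros of $f$ are simple. The curve $if-f'$ meets the real axis only at these zeros, and at each of them it crosses clockwise about the origin. If there are $n$ zeros, then $W=1-n/2$, and
\begin{equation}
N_+(y)=\tfrac12\,\#\big\{\theta\in[0,2\pi):\ \Im(ye^{-i\theta})=p(\theta)\big\}.
\end{equation}
The exact count is thus half the number of stationary points of (\ref{eq:B}), once $a_\ell$ is replaced by $A_\ell$.

The integral of $W$ over the plane is the signed area of the caustic. For a curve $\sum_jy_je^{ij\theta}$ this area is $\pi\sum_jj|y_j|^2$. From (\ref{eq:caustic}) we obtain the cross section for additional positive-parity images:
\begin{equation}
\int\big(N_+(y)-1\big)\,d^2y=\frac\pi2\sum_{\ell\ge2}(\ell^2-1)|A_\ell|^2\ \ge\ \frac\pi2\big(3|a_2|^2+8|a_3|^2\big).
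\label{eq:area}
\end{equation}
The orders contribute independently and with the same sign. No arrangement of higher moments can bring the cross section below that of the quadrupole and octupole in the ring approximation. Equality is attained by lenses constructed in Appendix~\ref{app:design}.

Differentiating (\ref{eq:caustic}), we find
\begin{equation}
\frac{dy}{d\theta}=-e^{i\theta}(p+p''),\qquad p+p''=-\Im\sum_{\ell\ge2}(\ell^2-1)A_\ell e^{-i\ell\theta}.
\label{eq:tangent}
\end{equation}
The caustic reverses direction, forming a cusp, at each sign change of $p+p''$. Let $\ell_0\ge2$ be the lowest order with $a_{\ell_0}\neq0$. By (\ref{eq:A}), it is also the lowest order with $A_{\ell_0}\ne0$. The Sturm--Hurwitz theorem states that a real periodic function whose Fourier series starts at harmonic $\ell_0$ changes sign at least $2\ell_0$ times per period. Hence the central caustic has at least $2\ell_0$ cusps, counted along the curve. In particular, it has at least four unless it is a point. Arnold \cite{Arnold} used the same theorem for small perturbations of a point caustic. Here no smallness is needed beyond (\ref{eq:threshold}).

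\subsection{Recovering the moments from the caustic}

Suppose that $b_E$ and the center of mass are known. By (\ref{eq:H}) and (\ref{eq:tangent}), the tangent line of the caustic with direction $e^{i\theta}$ is $\Im(ye^{-i\theta})=p(\theta)$. Measuring the distances of the tangent lines from the center gives $p$. Its Fourier coefficients are the $A_\ell$, and (\ref{eq:a}) then returns every $a_\ell$.

One ambiguity remains, because the observed curve does not distinguish $\theta$ from $\theta+\pi$. Suppose that two regular lenses, with support functions $p$ and $p^*$, have the same caustic as a set, and that this set is not a point. Each curve consists of finitely many regular analytic arcs, so the two share an arc, along which their tangent lines agree. On some interval, then, either $p^*(\theta)=p(\theta)$ or $p^*(\theta)=-p(\theta+\pi)$. By analyticity the same relation holds for all $\theta$. Thus either the moments agree, or
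\begin{equation}
A^*_\ell=(-1)^{\ell+1}A_\ell\qquad\text{for all }\ell .
\label{eq:twin}
\end{equation}
Conversely, (\ref{eq:twin}) gives $H[A^*](\theta)=H[A](\theta+\pi)$, so the caustics coincide.

The central caustic therefore determines all projected moments up to at most one twin. For sufficiently small dressed moments the twin exists as a positive mass distribution, by Appendix~\ref{app:design}. Its ordinary moments begin with $a_2^*=-a_2$, $a_3^*=a_3$ and $a_4^*=-a_4+\frac92a_2^2$. Invariances of caustics at linear order were studied in Ref.~\cite{An}, whereas (\ref{eq:twin}) is exact.

\subsection{The transfer function of a generic lens}

The image of an extended incoherent source is a convolution with the PSF. The quantity needed for imaging is therefore the transfer function
\begin{equation}
\hat I(q)=\int d^2y\,e^{-iq\cdot y}\,|F(y)|^2,\qquad q\ne0 .
\end{equation}
We take a disk $\Delta$ satisfying (\ref{eq:md}). We let $\chi$ be smooth, equal to zero on $\Delta$, and equal to one outside a slightly larger disk. We parametrize the spatial frequency by
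\begin{equation}
\frac q{2w}=\eta=\nu\,\hat n,\qquad \hat n=ie^{i\theta},\qquad\nu>0 .
\end{equation}
When $|F|^2$ is written as a double integral over the lens plane, the integral over $y$ fixes the separation of the two points to be $2\eta$. The result is a standard identity of Fresnel diffraction \cite{Guigay}, justified for our case in Appendix~\ref{app:error}:
\begin{equation}
\hat I(q)=\int d^2\zeta\,\chi(\zeta+\eta)\chi(\zeta-\eta)\,e^{i|q|\Phi(\zeta)},\qquad
\Phi=\frac{\psi(\zeta+\eta)-\psi(\zeta-\eta)}{2\nu}-\hat n\cdot\zeta .
\label{eq:guigay}
\end{equation}

The phase $\Phi$ is harmonic on the support of the integrand, and
\begin{equation}
2\,\partial_\zeta\Phi=-\hat n\,\big(\Gamma(\zeta)-e^{-2i\theta}\big),\qquad
\Gamma(\zeta)=\int\frac{d\mu(\xi)}{(\zeta-\xi)^2-\eta^2}=\frac{K(\zeta+\eta,\zeta-\eta)}{(\zeta+\eta-\zeta_0)(\zeta-\eta-\zeta_0)} .
\label{eq:Gamma}
\end{equation}
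The stationary points are the roots of $\Gamma=e^{-2i\theta}$. At each of them the Hessian of $\Phi$ has determinant $-|\Gamma'|^2$ and signature zero.

Outside the convex set $E_\eta=\Delta+[-\eta,\eta]$, we have $\Gamma=\frac12\int_{-1}^1\gamma(\zeta+\tau\eta)\,d\tau$. This is the shear of a \emph{smeared lens}, obtained by spreading each mass element uniformly along the segment $[-\eta,\eta]$. The moments of the smeared lens are
\begin{equation}
a_\ell(\eta)=\sum_{0\le2j\le\ell}\binom\ell{2j}\frac{\eta^{2j}}{2j+1}\,a_{\ell-2j}.
\label{eq:smear}
\end{equation}
Averaging the deflection in the same way shows that $\Phi=-\hat n\cdot y_\eta(\zeta)$ outside $E_\eta$, where $y_\eta$ is the lens map of the smeared lens. We denote by $A_\ell(\eta)$, $\zeta_\eta(s)$ and $p_\eta$ the quantities (\ref{eq:A}), (\ref{eq:zeta}) and $p[A]$ computed from (\ref{eq:smear}).

We now restrict the frequency to the band
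\begin{equation}
\nu\le\nu_0<\sqrt m-d .
\label{eq:band}
\end{equation}
A point of $E_\eta$ lies within a distance $d$ of $\zeta_0+\tau\eta$ for some $|\tau|\le1$. For such a point,
\begin{equation}
|\zeta+\eta-\zeta_0|\,|\zeta-\eta-\zeta_0|\le\big(d+(1+\tau)\nu\big)\big(d+(1-\tau)\nu\big)\le(d+\nu)^2<m .
\end{equation}
By (\ref{eq:Gamma}), $|\Gamma|>1$ on $\partial E_\eta$ and on the part of $E_\eta$ that contributes to (\ref{eq:guigay}). Moreover, $\Gamma$ has no finite zero outside $E_\eta$. Hence the smeared lens is regular, and there are exactly two stationary points, $\zeta_\pm=\zeta_\eta(\pm e^{i\theta})$. Both lie on the critical curve of the smeared lens.

Since $\Gamma=s^{-2}$, we have $|\Gamma'(\zeta_\pm)|=2/|\zeta_\eta'(\pm e^{i\theta})|\neq0$. Equation (\ref{eq:caustic}) gives $\Phi(\zeta_+)=-p_\eta(\theta)$ and $\Phi(\zeta_-)=p_\eta(\theta+\pi)$. By compactness, the points $\zeta_\pm+\eta$ and $\zeta_\pm-\eta$ stay a positive distance from $\Delta$ throughout the band. We take the edge of $\chi$ narrow enough that $\chi=1$ at these points. Each stationary point then contributes $2\pi e^{i|q|\Phi}/(|q||\Gamma'|)$, and Appendix~\ref{app:error} bounds the remainder. This is our third result.

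\medskip
\noindent\emph{For $|q|\ge1$ in the band (\ref{eq:band}), the transfer function is}
\begin{equation}
\hat I(q)=\frac\pi{|q|}\Big(\big|\zeta'_\eta(e^{i\theta})\big|\,e^{-i|q|p_\eta(\theta)}+\big|\zeta'_\eta(-e^{i\theta})\big|\,e^{i|q|p_\eta(\theta+\pi)}\Big)+{\cal R},\qquad |{\cal R}|\le\frac C{|q|^2}.
\label{eq:otf}
\end{equation}
\emph{The constant $C$ depends on the lens, on $\chi$ and on $\nu_0$, but not on $w$ or $q$.}
\medskip

The phases and amplitudes are given by (\ref{eq:p}) and (\ref{eq:zprime}), with the moments $A_\ell(\eta)$. The PSF may contain any number of folds, cusps and higher singularities, but its Fourier transform always has just these two terms. For any body satisfying (\ref{eq:threshold}), every $\nu_0<\sqrt3\,(1/\sqrt8-R/b_E)$ is allowed. For nearly round bodies, Appendix~\ref{app:band} extends the two-term form to almost the whole range $\nu<1$.

To compare with Ref.~\cite{TT}, we transform $\pi w|B|^2$ in the same way. The two integration angles are fixed to $\theta\pm\beta$ or to $\theta+\pi\pm\beta$, where $\sin\beta=\nu$. The result is
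\begin{equation}
\frac\pi{|q|\cos\beta}\Big(e^{-i|q|p_B(\theta)}+e^{i|q|p_B(\theta+\pi)}\Big),\qquad
p_B(\theta)=\Im\sum_{\ell\ge2}\frac{\sin\ell\beta}{\ell\sin\beta}\,a_\ell e^{-i\ell\theta}.
\label{eq:otfB}
\end{equation}
For a point mass, $\zeta_\eta=(s^2+\eta^2)^{1/2}$, and both (\ref{eq:otf}) and (\ref{eq:otfB}) give $2\pi/(|q|\sqrt{1-\nu^2})$. For other lenses, (\ref{eq:otfB}) misses the dependence of the amplitudes on the moments. Its phases are also in error. As $\nu\to0$, the difference is
\begin{equation}
|q|\big(p[A]-p[a]\big)=-\tfrac94|q|\Im\big(a_2^2e^{-4i\theta}\big)+\dots
\end{equation}
Since $|q|$ ranges up to order $w$, the accuracy of the ring approximation is governed by $w|a_2|^2$, and not by $|a_2|$ alone. At a wavelength of $1\,\mu$m, this parameter is at most about $2\times10^{-3}$ for the Sun, but it approaches $10^4$ for Jupiter.

For a centrally symmetric lens, the two terms of (\ref{eq:otf}) combine into $(2\pi/|q|)\,|\zeta'_\eta(e^{i\theta})|\cos\big(|q|p_\eta(\theta)\big)$. The zeros of the cosine locate the frequencies at which deconvolution is poorly conditioned. Odd moments make the two amplitudes unequal and so fill in these zeros, an effect that is absent from (\ref{eq:otfB}).

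\section{Discussion and Conclusions}
\label{sec:end}

The description of a lens by one magnitude and one angle at each multipole order was derived in Ref.~\cite{TT} for the phase shift, and was applied to the caustic and the PSF for weakly aspherical bodies. We have shown that it holds exactly for the central caustic of a compact body of any shape. The only change is that the STF moments must be replaced by the dressed moments (\ref{eq:A}) and (\ref{eq:Tdressed}). The distance (\ref{eq:threshold}) beyond which this is guaranteed is the best possible.

The dressing affects the inference of mass distributions. A fit of the ring formula to an observed caustic returns $A_\ell$, and not $a_\ell$. The two differ from the hexadecapole onward. For homogeneous ellipsoids, and for any body whose $J_4$ is of order $J_2^2$, the correction is as large as the moment itself. Equation (\ref{eq:a}) removes this bias to all orders. For the SGL, our results support the ring approximation and give the transfer function in a form suitable for deconvolution.

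The results have definite limits. They are first order in $G$ and concern a thin, static lens. They do not describe critical curves inside $E$, such as those that produce the two small triangular caustics of a close binary. Equation (\ref{eq:otf}) is an asymptotic formula in a finite band. It excludes the rays that pass through $\Delta$, and it assumes a smooth edge, so it omits the wave diffracted by a sharp limb. Extending it through $\nu\simeq1$, where the two stationary points can merge, would require a uniform approximation that we have not derived.

\appendix

\section{Lower bound on the kernel}
\label{app:kernel}

Let $\mu$ be supported in $|\xi-\zeta_0|\le\varrho$, and let $|\zeta_j-\zeta_0|\ge\sqrt3\,\varrho$ for $j=1,2$. The integrand of (\ref{eq:K}) is $1/[(1-u_1)(1-u_2)]$, where $u_j=(\xi-\zeta_0)/(\zeta_j-\zeta_0)$ satisfies $|u_j|\le1/\sqrt3$.

Walsh's coincidence theorem \cite{Marden} states that if a polynomial $Q(u_1,u_2)$ is symmetric and affine in each variable, and $u_1,u_2$ lie in a closed disk, then $Q(u_1,u_2)=Q(u,u)$ for some $u$ in that disk. The integrand is therefore equal to $(1-u)^{-2}$ for some $|u|\le1/\sqrt3$.

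The real part of $(1-u)^{-2}$ is harmonic and nonconstant, so it attains its minimum only on the circle $|u|=1/\sqrt3$. On this circle $1/(1-u)=(3+\sqrt3\,e^{it})/2$ with $t$ real, and
\begin{equation}
\Re\frac1{(1-u)^2}=\frac{9+6\sqrt3\cos t+3\cos2t}4=\frac38+\frac32\Big(\cos t+\frac{\sqrt3}2\Big)^2\ge\frac38 .
\end{equation}
Integrating against $\mu$ gives $\Re K\ge3/8$, and hence $m\ge3/8$.

The minimum is reached only at $u=\pm i/\sqrt3$, where $(1-u)^{-2}=\frac38(1\pm i\sqrt3)$. Now let $2\sqrt2\,\varrho=1$, and suppose that the lens is not regular. Then $|K(\zeta,\zeta)|=3/8$ at some point of $\partial\Delta$, which forces $K(\zeta,\zeta)=3/8$. The real part shows that $\mu$ is concentrated at the two points $\xi=\zeta_0\pm i(\zeta-\zeta_0)/\sqrt3$, which are the ends of a diameter. The imaginary part shows that the two masses are equal.

\section{Lenses with a prescribed caustic}
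\label{app:design}

Let the $A_\ell$ be given, with $\varepsilon=\sum_\ell5^\ell|A_\ell|$ sufficiently small, and define $\zeta(s)$ by (\ref{eq:zeta}). Then $|\zeta(s)-s|\le C_1\varepsilon$ for $|s|\ge1/4$, with an absolute constant $C_1$. By Rouch\'e's theorem, each $\zeta$ with $|\zeta|\ge3/10$ has exactly one preimage $s(\zeta)$ in $|s|>1/4$. This preimage is holomorphic in $\zeta$ and lies within $C_1\varepsilon$ of it.

Define the $a_\ell$ by $\zeta^2/s(\zeta)^2=1+\sum_{\ell\ge2}(\ell+1)a_\ell\zeta^{-\ell}$. Cauchy's estimates give $|a_\ell|\le C_2\varepsilon(3/10)^\ell$. For small $\varepsilon$, the measure
\begin{equation}
d\mu=\Big(1+2\Re\sum_{\ell\ge2}3^\ell a_\ell e^{-i\ell\phi}\Big)\frac{d\phi}{2\pi}\qquad\text{on the circle }\xi=\tfrac13e^{i\phi}
\end{equation}
is therefore positive. Its moments are the $a_\ell$, and it is regular because $1/3<1/\sqrt8$. Its central caustic is exactly $H[A]$. In particular, every sufficiently small finite sum of the hypocycloids in (\ref{eq:H}) is the exact caustic of a positive mass distribution.

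\section{A wider band for nearly round lenses}
\label{app:band}

Take $\zeta_0=0$ and $d<1$. Assume that the quantity (\ref{eq:delta}) obeys $\delta<(1-d)^2$, and let $\nu\le\nu_0<\sqrt{1-\delta}$. After a rotation, which does not change $\delta$, we may set $\theta=0$. By (\ref{eq:Gamma}), the stationary points solve
\begin{equation}
g(\zeta)\equiv\zeta^2+\nu^2-1=K(\zeta+i\nu,\zeta-i\nu)-1
\label{eq:g}
\end{equation}
in the region where both $|\zeta+i\nu|$ and $|\zeta-i\nu|$ exceed $d$. The right-hand side has modulus at most $\delta$.

On the imaginary axis, $|g|\ge1-\nu^2>\delta$. On the circle $|\zeta_1|=d$, where $\zeta_1=\zeta+i\nu$, we have $g=\zeta_1(X-2i\nu)$ with $X=\zeta_1-1/\zeta_1$. The point $X$ lies on the ellipse $|X-2i|+|X+2i|=2(d+1/d)$, and $2i\nu$ lies between its foci. The triangle inequality gives $|X-2i\nu|\ge d+1/d-2$, so $|g|\ge(1-d)^2>\delta$. The same bound holds on the other circle, and $|g|>\delta$ at large $|\zeta|$.

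The imaginary axis divides the region into two halves, each containing one zero $\pm\sqrt{1-\nu^2}$ of $g$. By Rouch\'e's theorem, (\ref{eq:g}) has exactly one root $\zeta_\pm$ in each half, and that root is simple. With the edge of $\chi$ chosen as before, Appendix~\ref{app:error} gives
\begin{equation}
\hat I(q)=\frac{2\pi}{|q|}\sum_\pm\frac{e^{i|q|\Phi(\zeta_\pm)}}{|\Gamma'(\zeta_\pm)|}+{\cal O}(|q|^{-2}),
\end{equation}
uniformly in $w$. For the Sun seen from 650~AU one may take $d=0.93$. The solar harmonics quoted in Ref.~\cite{TT-caustics} then give $\delta\lesssim10^{-6}$, against $(1-d)^2\simeq5\times10^{-3}$.

\section{Error estimate for the transfer function}
\label{app:error}

For fixed $w$, the function $\chi e^{-iw\psi}$ is smooth, and all of its derivatives are bounded. Multiply it by $h(\zeta/\Lambda)$, where $h$ is a smooth, compactly supported cutoff equal to one near the origin, and let $F_\Lambda$ be the resulting amplitude. For $F_\Lambda$, the identity (\ref{eq:guigay}) with the cutoffs inserted follows from Fourier inversion. Three integrations by parts in the region $|\zeta-y|>1$ show that $F_\Lambda$ is bounded uniformly in $\Lambda$ and $y$, and that it converges pointwise as $\Lambda\to\infty$. The limit is the oscillatory integral (\ref{eq:F}). Hence $|F_\Lambda|^2\to|F|^2$ as tempered distributions, and their Fourier transforms converge as well.

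By (\ref{eq:Gamma}), $\nabla\Phi=-\hat n+{\cal O}(|\zeta|^{-2})$ at large $|\zeta|$, and all higher derivatives of $\Phi$ are ${\cal O}(|\zeta|^{-3})$. These bounds are uniform for $\nu\le\nu_0$. With a fixed smooth partition of unity, we split (\ref{eq:guigay}) into a compactly supported part and an outer part on which $|\nabla\Phi|\ge1/2$.

In the outer part we integrate by parts three times along $\nabla\Phi$. A term in which all three derivatives act on the $\Lambda$-dependent cutoffs is ${\cal O}(\Lambda^{-3})$ on an area ${\cal O}(\Lambda^2)$, so it vanishes in the limit. Every other term is compactly supported or ${\cal O}(|\zeta|^{-3})$, and is therefore integrable. The outer part thus converges, locally uniformly in $q\ne0$, and its limit is ${\cal O}(|q|^{-3})$. This also establishes (\ref{eq:guigay}).

In the inner part, the phase and the amplitude depend on $w$ only through $\nu$. They are smooth functions of $(\nu,\theta)$ on the compact set $[0,\nu_0]\times[0,2\pi]$, including $\nu=0$, where the difference quotient in $\Phi$ becomes a derivative. The two stationary points are nondegenerate on this whole set and depend continuously on the parameters. Their Hessians are therefore uniformly nondegenerate, and $|\nabla\Phi|$ is uniformly bounded below away from them.

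The stationary phase theorem \cite{Hormander} states that in two dimensions a nondegenerate stationary point of signature zero contributes $2\pi|q|^{-1}|\det\nabla^2\Phi|^{-1/2}e^{i|q|\Phi}$ times the amplitude, with an error ${\cal O}(|q|^{-2})$ that is uniform over such a family. The rest of the inner part is ${\cal O}(|q|^{-3})$, again by integration by parts. This proves the bound in (\ref{eq:otf}).

\begin{thebibliography}{99}

\bibitem{TT} S. G. Turyshev and V. T. Toth, \emph{Multipole decomposition of gravitational lensing}, arXiv:2107.13126.

\bibitem{TT-caustics} S. G. Turyshev and V. T. Toth, \emph{Optical properties of an extended gravitational lens}, arXiv:2103.06955.

\bibitem{TT-recover} S. G. Turyshev and V. T. Toth, \emph{Recovering the mass distribution of an extended gravitational lens}, arXiv:2108.07172.

\bibitem{Kopeikin} S. M. Kopeikin, J. Math. Phys. {\bf 38}, 2587 (1997).

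\bibitem{Zschocke} S. Zschocke, arXiv:2306.17471 and arXiv:2608.15658.

\bibitem{SGL2026} S. G. Turyshev, arXiv:2606.14899 and arXiv:2606.18300.

\bibitem{Dominik} M. Dominik, Astron. Astrophys. {\bf 349}, 108 (1999).

\bibitem{Bozza} V. Bozza, \emph{Caustics in special multiple lenses}, arXiv:astro-ph/9910535.

\bibitem{Wang} H. Wang, B. Kocsis and M. Zumalac\'arregui, arXiv:2610.20557.

\bibitem{An} J. H. An, \emph{Gravitational lens under perturbations: Symmetry of perturbing potentials with invariant caustics}, arXiv:astro-ph/0410388.

\bibitem{BK} R. R. Bourassa and R. Kantowski, Astrophys. J. {\bf 195}, 13 (1975).

\bibitem{Witt} H. J. Witt, Astron. Astrophys. {\bf 236}, 311 (1990).

\bibitem{SW} P. Schneider and A. Weiss, Astron. Astrophys. {\bf 164}, 237 (1986).

\bibitem{ES} H. Erdl and P. Schneider, Astron. Astrophys. {\bf 268}, 453 (1993).

\bibitem{DH} K. Dan\v ek and D. Heyrovsk\'y, \emph{Image-plane analysis of $n$-point-mass lens critical curves and caustics}, arXiv:1501.02722.

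\bibitem{Geode} \emph{A unified analytic framework for microlensing caustics: Geode solutions and hyper-Catalan signatures}, arXiv:2511.15756.

\bibitem{SEF} P. Schneider, J. Ehlers and E. E. Falco, \emph{Gravitational Lenses} (Springer, 1992).

\bibitem{LLR} R. Langevin, G. Levitt and H. Rosenberg, \emph{H\'erissons et multih\'erissons}, Banach Center Publ. {\bf 20}, 245 (1988).

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions} (Springer, 1983), Ch.~2.

\bibitem{Iess} L. Iess \emph{et al.}, Nature {\bf 555}, 220 (2018).

\bibitem{MM} Y. Martinez-Maure, \emph{Indice d'un h\'erisson: \'etude et applications}, Publ. Mat. {\bf 44}, 237 (2000).

\bibitem{Arnold} V. I. Arnold, \emph{Topological Invariants of Plane Curves and Caustics} (American Mathematical Society, 1994).

\bibitem{Guigay} J.-P. Guigay, Optik {\bf 49}, 121 (1977).

\bibitem{Marden} M. Marden, \emph{Geometry of Polynomials}, 2nd ed. (American Mathematical Society, 1966), Sec.~15.

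\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Theorems 7.7.1 and 7.7.5.

\end{thebibliography}

\end{document}
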